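# Regrouping instead of confluence: a short proof that separate choice cannot elect a leader

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palamidessi proved that no symmetric network of the π-calculus with separate choice can elect a leader. The known proofs use a confluence lemma to schedule a cycle of communications between the nodes. We show that these communications need not be scheduled at all. A symmetric network that can move can be regrouped, still symmetrically, so that one component can move *alone*. The other components then copy that move. The resulting proof takes about a page. It covers the theorem as originally stated, with any number of nodes, open networks, name passing and replication, and it includes the extension to well-balanced automorphisms.

## 1. Introduction

### Previous work

Palamidessi's main theorem [1, Theorem 4.2] says that a network in the separate-choice calculus $\pi_s$ cannot be an electoral system if it has at least two nodes and is symmetric under an automorphism with one orbit. She extends this to automorphisms whose orbits have equal size [1, Corollary 4.3]. She then deduces that the mixed-choice calculus $\pi_m$ has no uniform, reasonable encoding into $\pi_s$, and hence none into the asynchronous π-calculus [1, Corollary 7.1].

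Her strategy, which goes back to Angluin [2] and Bougé [3], is to build a computation that keeps returning to symmetric states. The difficult case is a communication between two nodes. Its symmetric copies overlap, because each node has to act as both sender and receiver. Palamidessi proves a confluence lemma, uses it to pass the communication around a cycle of nodes, and closes the cycle. She then repeats the construction for private names and updates the automorphism.

Later work falls into two groups.

- **Symmetry arguments.** Vigliotti, Phillips and Palamidessi [4] recast the method in reduction semantics for several calculi. Peters and Nestmann [5] remove hypergraphs and elections, and prove that every symmetric network of $\pi_s$ has a symmetric execution. Theirs is the simplest treatment I know at this generality. It keeps the confluence lemma, the cycle of communications and the changing permutation. Peters and Yoshida [6] again use a confluence lemma when they transfer the theorem to mixed sessions.
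- **Direct non-encodability arguments.** Gorla [7] gives a short proof of non-encodability under different criteria. It rests on the observation that, in $\pi_s$, if $R\mid R$ can reduce then so can $R$. Peters, Nestmann and Goltz [8] use a synchronisation pattern instead. These arguments do not prove the election theorem.

### What is new

The theorem and the strategy of keeping a computation symmetric are known. The contribution is Lemma 2 below, which to my knowledge is new and which removes the difficult case.

Consider a ring of $k\ge2$ nodes, with subscripts modulo $k$:

$$P_i \;=\; \bar x_i y_i.U_i \;\mid\; x_{i-1}(z).V_i .$$

Every communication involves two nodes. But the same process is also the parallel composition of the components

$$R_i \;=\; \bar x_i y_i.U_i \;\mid\; x_{i}(z).V_{i+1} .$$

This decomposition is equally symmetric, and each $R_i$ reduces on its own.

Separate choice always permits such a regrouping, because a sum that offers an output offers no input. If the $\mid$ in $P_i$ is replaced by $+$, the regrouping is impossible.

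Lemma 2 can be seen as extending Gorla's observation from identical copies to renamed copies. The literal extension is false, since no $P_i$ above can reduce. It becomes true once we may choose the components afresh at each step.

## 2. Definitions and statement

### The calculus

Over a countably infinite set of names, the processes of $\pi_m$ are

$$P ::= \textstyle\sum_i \alpha_i.P_i \;\;\big|\;\; \nu x\,P \;\;\big|\;\; (P\mid P) \;\;\big|\;\; !P, \qquad\qquad \alpha ::= x(z) \;\;\big|\;\; \bar xy \;\;\big|\;\; \tau .$$

Sums are finite, and $\mathbf 0$ is the empty sum. In the subcalculus $\pi_s$, no sum has both an input guard and an output guard. Terms are identified up to α-conversion, and $\mathrm{fn}(P)$ is the set of free names of $P$.

Transitions are labelled by $\tau$, an input $xy$, a free output $\bar xy$, or a bound output $\bar x(y)$. They are given by the usual early rules, together with the mirror images of Par, Com and Close.

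- **Sum.** If a sum $A$ has a summand $x(z).P$, then $A\xrightarrow{xy}P\{y/z\}$. If it has a summand $\alpha.P$ with $\alpha$ an output or $\tau$, then $A\xrightarrow{\alpha}P$.
- **Par.** If $P\xrightarrow{\mu}P'$ and no bound name of $\mu$ is free in $Q$, then $P\mid Q\xrightarrow{\mu}P'\mid Q$.
- **Res.** If $P\xrightarrow{\mu}P'$ and $y$ does not occur in $\mu$, then $\nu y\,P\xrightarrow{\mu}\nu y\,P'$.
- **Open.** If $P\xrightarrow{\bar xy}P'$ and $x\ne y$, then $\nu y\,P\xrightarrow{\bar x(y)}P'$.
- **Com.** If $P\xrightarrow{\bar xy}P'$ and $Q\xrightarrow{xy}Q'$, then $P\mid Q\xrightarrow{\tau}P'\mid Q'$.
- **Close.** If $P\xrightarrow{\bar x(y)}P'$, $Q\xrightarrow{xy}Q'$ and $y\notin\mathrm{fn}(Q)$, then $P\mid Q\xrightarrow{\tau}\nu y(P'\mid Q')$.
- **Rep.** If $P\mid{!P}\xrightarrow{\mu}P'$, then $!P\xrightarrow{\mu}P'$.

A *computation* is a sequence of consecutive transitions. It is *maximal* if it is infinite or ends in a process with no transition.

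We write $\equiv$ for the usual structural congruence. It makes $\mid$ associative and commutative with unit $\mathbf 0$, allows summands and adjacent restrictions to be reordered, and satisfies

$$\nu x\,\mathbf 0\equiv\mathbf 0,\qquad !P\equiv P\mid{!P},\qquad (\nu x\,P)\mid Q\equiv\nu x(P\mid Q)\ \text{ if }x\notin\mathrm{fn}(Q).$$

For a finite set $X$, the term $\nu X\,P$ restricts all names in $X$.

We use three textbook facts. All three hold with mixed choice as well.

**(F1)** If $P\equiv Q$ and $P\xrightarrow{\mu}P'$, then $Q\xrightarrow{\mu}Q'$ for some $Q'\equiv P'$.

This is the first part of the Harmony Lemma [9, Lemma 1.4.15]; see the appendix for conventions. It lets us build computations up to $\equiv$ without affecting their labels or their maximality.

**(F2)** If $P\xrightarrow{\mu}P'$ and $\sigma$ is a permutation of names, then $\sigma P\xrightarrow{\sigma\mu}\sigma P'$. A process that can input on $x$ can receive any name on $x$.

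Both statements are immediate from the rules.

**(F3)** If $R$ can output on $x$, then $R\equiv\nu Z(A\mid B)$, where $x\notin Z$ and $A$ is a sum with a summand $\bar xy.A'$. If $R$ is in $\pi_s$, so are $A$ and $B$.

This follows by induction on $R$. For a sum, take $B=\mathbf 0$. Otherwise $R$ is $\nu z\,R_1$, $R_1\mid R_2$ (in some order) or $!R_1$, where $R_1$ can output on $x$. Write $R_1\equiv\nu Z(A\mid B)$ with $Z$ fresh. Then add $z$ to $Z$, or $R_2$ to $B$, or $!R_1$ to $B$, respectively.

### Networks and elections

These definitions are from [1, §3]. A *network* is a process

$$P=\nu X(P_0\mid\dots\mid P_{n-1}).$$

The *identifiers* $N=\{0,\dots,n-1\}$ are names. A further name $\mathit{out}$ is a channel to the outside world, which the processes cannot use to communicate with each other. Neither $\mathit{out}$ nor any identifier is ever bound. A computation *announces* $m\in N$ if it contains the action $\overline{\mathit{out}}\,m$.

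Let $E=\mathrm{fn}(P_0\mid\dots\mid P_{n-1})\setminus\{\mathit{out}\}$. An *automorphism* of $P$ is a permutation $\sigma$ of $N\cup E$ that maps each of $N$, $E$ and $X\cap E$ onto itself and preserves the incidence between nodes and names. We will not need the incidence condition. Setting $\sigma(\mathit{out})=\mathit{out}$, we call $P$ *symmetric with respect to* $\sigma$ if

$$P_{\sigma(i)}=\sigma P_i\qquad\text{for all } i\in N.$$

The network is an *electoral system* if every computation has an extension $C$ such that all nodes announce the same identifier in $C$, and no extension of $C$ announces another. Extensions may be trivial, and a maximal computation is its own only extension (compare the remark after [1, Definition 3.1]). We need just the following consequence.

> **(E)** Every maximal computation of an electoral system announces exactly one identifier.

**Theorem 1 (Palamidessi).** *Let $P$ be a network in $\pi_s$ that is symmetric with respect to an automorphism $\sigma$. Suppose that all orbits of $\sigma$ on $N$ have the same size $k\ge2$. Then $P$ is not an electoral system.*

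The case of one orbit is [1, Theorem 4.2]. The general case is [1, Corollary 4.3].

## 3. The proof

Fix $k\ge 2$ and a permutation $\sigma$ of *all* names such that $\sigma^k=\mathrm{id}$ and $\sigma$ has infinitely many cycles of length $k$. These cycles are our supply of fresh names. Write $[z]$ for the cycle of $z$, and put

$$\langle R\rangle \;=\; R\mid\sigma R\mid\dots\mid\sigma^{k-1}R .$$

A *presentation* of a process $S$ is a pair $(X,R)$ such that

$$S\equiv\nu X\langle R\rangle,\qquad R\in\pi_s,\qquad X\text{ is finite},\qquad \sigma X=X .$$

Call $S$ *symmetric* if it has a presentation. We change presentations by two laws.

**Regrouping.** For every $j$,

$$\langle A\mid B\rangle\;\equiv\;\langle A\mid\sigma^jB\rangle. \tag{1}$$

Indeed, since $\sigma^k=\mathrm{id}$, both sides are parallel compositions of the same $2k$ processes $\sigma^iA$ and $\sigma^iB$. Taking $A=\mathbf 0$ gives $\langle R\rangle\equiv\langle\sigma^jR\rangle$.

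**Extracting a restriction.** Given $\nu z\,R$, α-convert so that $[z]$ is a cycle of length $k$ consisting of fresh names. Then

$$\langle\nu z\,R\rangle\;\equiv\;\nu[z]\,\langle R\rangle. \tag{2}$$

Indeed, the $k$ binders $\sigma^iz$ are distinct, and $\sigma^iz$ is not free in any copy of $R$ other than $\sigma^iR$. So their scopes can be extended. Thus a presentation $(X,\nu z\,R)$ may be replaced by $(X\cup[z],R)$.

**Lemma 2 (one component can move alone).** *If a symmetric process $S$ has a transition, then it has a presentation $(X,R)$ with a transition $R\xrightarrow{\mu}R'$, where $\mu$ is*

- *$\tau$, or*
- *an input $xy$ with $x,y\notin X$, or*
- *a free output $\bar xy$ with $x\notin X$.*

*These cases arise according as the given transition is silent, an input on $x$, or an output on $x$.*

*Proof.* Take any presentation $(X,R)$. By the rules, a transition of $\nu X\langle R\rangle$ comes either from one component $\sigma^iR$, or from a communication between two components. Since $\langle R\rangle\equiv\langle\sigma^iR\rangle$, we may assume that the acting component, or the sender in a communication, is $R$ itself.

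If $R$ performs $\tau$, we are done. If $R$ performs an input from the environment, its channel $x$ is not in $X$. By (F2) we can choose the received name outside $X$ too, and we are done.

Otherwise $R$ outputs on some channel $x$. By (F3),

$$R\equiv\nu Z(A\mid B),\qquad A\text{ a sum},\qquad A\xrightarrow{\bar xy}A'.$$

By (2), $S$ has a presentation $(X',A\mid B)$, where $X'$ is $X$ together with some fresh names. There are two possibilities.

*The output goes to the environment.* Then $x\notin X'$, and $A\mid B\xrightarrow{\bar xy}A'\mid B$ is the required transition.

*The output is received by a component $\sigma^jR$.* Then $R$ can input on $\sigma^{-j}x$, and hence so can $A\mid B$. **The sum $A$ has an output guard, so it has no input guard.** Therefore $B$ can input on $\sigma^{-j}x$, which means that $\sigma^jB$ can input on $x$. By (F2) and Com, $A\mid\sigma^jB$ has a $\tau$-transition. By (1), $(X',A\mid\sigma^jB)$ is a presentation of $S$. ∎

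The sentence in bold is the only use of separate choice.

A *round* is a computation of $k$ steps with labels $\mu,\sigma\mu,\dots,\sigma^{k-1}\mu$, except that an output of a restricted name appears as a bound output.

**Proposition 3.** *Every symmetric process has a maximal computation that is a concatenation of rounds.*

*Proof.* Let $S$ be symmetric and have a transition. Take $(X,R)$ and $R\xrightarrow{\mu}R'$ from Lemma 2. By (F2), $\sigma^iR\xrightarrow{\sigma^i\mu}\sigma^iR'$ for every $i$. These transitions belong to different components, and their labels have no bound names. So Par gives

$$\langle R\rangle\xrightarrow{\mu}\cdot\xrightarrow{\sigma\mu}\cdots\xrightarrow{\sigma^{k-1}\mu}\langle R'\rangle .$$

If $\mu$ contains no name of $X$, then neither does any $\sigma^i\mu$. Hence Res gives a round from $\nu X\langle R\rangle$ to $\nu X\langle R'\rangle$.

Otherwise $\mu=\bar xy$ with $x\notin X$ and $y\in X$. No channel $\sigma^ix$ is in $X$, and Open removes the restriction on each name of $[y]$ when that name is first sent. This gives a round from $\nu X\langle R\rangle$ to $\nu(X\setminus[y])\langle R'\rangle$.

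In both cases the round ends in a symmetric process. Repeat as long as there is a transition. The resulting computation is infinite or ends in a process with no transition. ∎

**Proof of Theorem 1.** Dropping vacuous restrictions, we may assume $X\subseteq E$, so that $\sigma X=X$.

For each $i$ we have $\sigma^kP_i=P_{\sigma^k(i)}=P_i$. A renaming that leaves a term unchanged fixes all its free names, so $\sigma^k=\mathrm{id}$ on $N\cup E$. Extend $\sigma$ to all names by fixing $\mathit{out}$ and splitting the remaining names into cycles of length $k$. Fresh names are taken from these new cycles.

Let $R$ be the parallel composition of one $P_i$ from each orbit of nodes. Then $P\equiv\nu X\langle R\rangle$, so by Proposition 3, $P$ has a maximal computation made of rounds.

Since $\sigma$ fixes $\mathit{out}$ and identifiers are never restricted, a round that announces an identifier announces its whole orbit. The computation therefore announces either no identifier or at least $k\ge2$ different ones. By (E), $P$ is not an electoral system. ∎

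## 4. The non-encodability corollary

Palamidessi's *uniform* encodings satisfy $[\![P\mid Q]\!]=[\![P]\!]\mid[\![Q]\!]$ and a condition on renamings. A semantics is *reasonable* if it distinguishes two processes whenever one of them has a maximal computation whose actions on $\mathit{out}$ match those of no maximal computation of the other. An encoding *preserves* a semantics if that semantics identifies $P$ and $[\![P]\!]$ for every $P$.

Her proof of [1, Corollary 7.1] applies the election theorem to the translation of a network with top-level restrictions. It therefore takes that translation to be a network again. Setting (a) below makes this assumption explicit. Setting (b) shows that it is unnecessary for closed systems. The use of two identical copies, which makes the renaming condition superfluous, follows [7] and [5].

**Corollary 4.** *Let $[\![\cdot]\!]:\pi_m\to\pi_s$ satisfy $[\![P\mid Q]\!]=[\![P]\!]\mid[\![Q]\!]$. It preserves no reasonable semantics in either of the following settings.*

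*(a) Computations are as in Section 2, and each $[\![\nu a\,P]\!]$ has the form $\nu X[\![P]\!]$.*

*(b) The only steps allowed in computations are $\tau$ and outputs on $\mathit{out}$, and maximality refers to these steps. Nothing more is assumed about the encoding.*

*Proof.* Let

$$Q=\bar aa.\overline{\mathit{out}}\,0+a(z).\mathbf 0,\qquad T=[\![Q]\!].$$

Put $S=\nu a(Q\mid Q)$ in (a) and $S=Q\mid Q$ in (b). Every maximal computation of $S$ has exactly one output on $\mathit{out}$.

In both settings $[\![S]\!]=\nu X(T\mid T)$ for some finite $X$. Take $k=2$. Let $\sigma$ fix every name in $\mathrm{fn}(T)\cup X\cup\{\mathit{out}\}$ and swap the other names in pairs. Then $[\![S]\!]=\nu X\langle T\rangle$.

Proposition 3 gives a maximal computation of $[\![S]\!]$ made of rounds. Its proof also works in (b), because by the last sentence of Lemma 2 an allowed step yields a round of allowed steps.

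Each round has zero or two outputs on $\mathit{out}$. So this computation does not have exactly one, and every reasonable semantics distinguishes $[\![S]\!]$ from $S$. ∎

## 5. Comparison with the earlier proofs

| Ingredient of the earlier proofs | Here |
|---|---|
| A confluence lemma for inputs and outputs [1, 5] | Not needed, since each component moves once per round |
| A schedule of overlapping communications in which each node sends and receives [1, 5] | Law (1) |
| Closing the cycle, with an extra case when the distance from sender to receiver is not coprime to $k$ [1] | Not needed, since (1) holds for every $j$ |
| A second treatment of communication for private names [1, 5] | Law (2) reduces it to Com |
| Updating the permutation as new names appear [1, 5] | $\sigma$ is fixed once |
| A separate reduction for several orbits [1] | Only its choice of orbit representatives remains |

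The earlier proofs keep track of which node owns which subterm, and show that a *given* step can be completed to a round. The theorem needs neither. Property (E) mentions only the labels of a computation, so node boundaries may be redrawn at every step. To reach a maximal computation, it is enough that *some* round exists whenever the process can move.

The one external result used is (F1). It is the standard licence to work up to structural congruence, and it holds equally in $\pi_m$, where Theorem 1 is false.

## Appendix: presentations of the transition system

The early transition systems of Section 2, of [1] and of [9] differ slightly. Table 1 of [1] adds a rule Cong, which closes transitions under α-conversion and scope extension. The system of [9] replaces Rep by three rules, one for an action of a single copy and two for a communication between two copies.

All three systems give the same transitions up to $\equiv$ on the target. In one direction, the Harmony Lemma shows that Cong and Rep are admissible in the system of [9] up to $\equiv$. In the other direction, each of the three replication rules is obtained up to $\equiv$ from one or two uses of Rep together with Par, Com or Close. So (F1) holds in each system, and they have the same maximal sequences of labels.

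In [1], every state of a computation is also written as a network of $n$ nodes. This is done by using Cong after each step to move a newly shared restriction to the top [1, §3.1]. By (F1), the computation constructed above can be followed step by step in that form, with the same labels.
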